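# Two-sided heat kernel estimates and a quantitative local limit theorem for edge iterated graph systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neroli proved that simple random walks on edge iterated graph systems converge to a diffusion, and bounded its heat kernel on the diagonal, at vertices and at almost every point. We prove matching upper and lower bounds for all pairs of points and all times $t\le 1$, although volume doubling fails in general. We deduce an integral test for the heat kernel at typical points. For the diamond hierarchical lattice it shows that the optimal logarithmic exponent is $2/3$; the previous exponents were $2$ and $1$. We also strengthen the convergence theorem to a uniform local limit theorem with a polynomial rate. The two-sided bounds and the limit theorems need neither canonicality nor primitivity of the degree matrix.

## 1. Introduction

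### 1.1 Setting

An *edge iterated graph system* (EIGS) consists of finite connected simple graphs $R_1,\dots,R_K$. Each has an ordered pair of distinct terminals, and its edges are oriented and coloured by $1,\dots,K$. The graph $\Xi^0$ is one edge, and $\Xi^{n+1}$ is obtained from $\Xi^n$ by replacing every edge of colour $i$ by a copy of $R_i$.

Write $\Xi^n=(V_n,E_n)$ and $V_*=\bigcup V_n$, and let $\deg_n$ be the degree in $\Xi^n$. The *birth level* of $a\in V_*$ is $|a|=\min\{n:a\in V_n\}$. An *oldest* vertex of a set is one of least birth level.

Our only standing assumption is the distance-positivity of [N1]:

**(H)** In each $R_i$ the terminals are not adjacent, and every path between them uses every colour.

The paper [N1] makes two further assumptions. The system is *canonical*: every edge of $R_i$ lies on a simple path between the terminals. The degree matrix $\mathbf N$, recalled below, is primitive.

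Give weight $x_j$ to the edges of colour $j$. The total weights, the terminal distances and the terminal effective resistances of the $R_i$ define three maps of $[0,\infty)^K$ into itself. They have positive eigenvectors $\mathsf m,\mathsf l,\mathsf r$, with eigenvalues $M,L,\rho$ (Lemma 2.1). Give an edge of $E_n$ of colour $i$ mass $\mathsf m_iM^{-n}$, length $\mathsf l_iL^{-n}$ and resistance $\mathsf r_i\rho^{-n}$.

In the limit one obtains a compact geodesic space $(X,d)\supset V_*$, a probability measure $\mu$, and a diffusion $W$ with continuous heat kernel $p_t(x,y)$. Up to constant rescalings of distance and time, these are the objects of [N1]. Put
$$\tau=M\rho,\qquad \alpha=\frac{\log M}{\log L},\qquad \beta=\frac{\log\tau}{\log L}.$$

### 1.2 Previous results

For the diamond hierarchical lattice (DHL), Hambly and Kumagai [HK] constructed $W$ and proved a Gaussian upper bound. They showed that $p_t(0,0)\asymp t^{-1/2}$ at a terminal, and that $p_t(x,x)\ge c\,t^{-1}|\log t|^{-2-\varepsilon}$ for almost every $x$ and small $t$. For generalised diamond fractals, Alonso Ruiz found a series formula for $p_t$ [A1], and uniform and Lipschitz bounds [A2].

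For general EIGS, under the three assumptions above, Neroli [N1] proved that the rescaled simple random walks converge in law to $W$. Let $\Lambda$ be the spectral radius of $\mathbf N$, and let $\delta=\log M/\log\Lambda$ be the degree dimension. It is also shown in [N1] that $p_t(x,x)\asymp_x t^{-(\alpha/\beta)(1-1/\delta)}$ for $x\in V_*$, and that for almost every $x$ and small $t$,
$$c_{x,\varepsilon}\,|\log t|^{-\frac1{\delta-1}-\varepsilon}\le t^{\alpha/\beta}p_t(x,x)\le C. \tag{1.1}$$
The percolation part of [N1] has since been extended in [N3]. It concerns a different diffusion and is not treated here.

On doubling spaces, two-sided sub-Gaussian estimates are well understood; see [GT], and [Mu] for Laakso-type spaces. To my knowledge, no matching off-diagonal bounds were known for any EIGS with unbounded degrees, including the DHL, and (1.1) was the best bound at typical points.

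### 1.3 New results

For $t\in(0,1]$ define $n=n(t)$ and $\Phi=\Phi_t$ by
$$\tau^{-n-1}<t\le\tau^{-n},\qquad \Phi(r)=(r^\beta/t)^{1/(\beta-1)}.$$
Thus $t^{-\alpha/\beta}\asymp M^n$. For $z\in V_n$ we use the following notation.

- $d_z(x,y)$ is the infimum of the lengths of paths from $x$ to $y$ in $X\setminus\{z\}$.
- For $j\ge n$, $\phi_j=\phi_j^z$ is the function that is $0$ at $z$, is $1$ on $V_j\setminus\{z\}$, and is harmonic off $V_j$.
- If $x,y$ lie in the same path component $U$ of $X\setminus\{z\}$, then $n'$ is the least $j\ge n$ with $U\cap V_j\ne\emptyset$. In a canonical system $n'=n$.

For $a>0$ set
$$
\mathcal K_a(t,x,y;z)=t^{-\alpha/\beta}\left[\frac{e^{-a\Phi(d(x,y))}}{\deg_n z}+\phi^z_{n'}(x)\,\phi^z_{n'}(y)\,e^{-a\Phi(d_z(x,y))-at\tau^{n'}}\right].
$$
The second term is defined to be $0$ unless $x,y$ lie in the same path component of $X\setminus\{z\}$.

**Theorem A.** *Assume (H). There are $c,C>0$, depending only on the system, such that the following holds for all $t\in(0,1]$ and $x,y\in X$. Let $z$ be an oldest vertex in the closed ball of radius $d(x,y)+t^{1/\beta}$ about $x$. Then $z\in V_n$ and*
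$$c\,\mathcal K_C(t,x,y;z)\le p_t(x,y)\le C\,\mathcal K_c(t,x,y;z).$$
*The upper bound holds for every $z\in V_n$.*

Here $d$ is normalised as in Section 2. With bounded degrees the first term dominates, and we recover the classical sub-Gaussian estimate. For a canonical system, Theorem A gives, uniformly in $x$ and $t$,
$$t^{\alpha/\beta}p_t(x,x)\asymp Y_n(x):=\min_{z\in V_n}\Big[\frac1{\deg_nz}+\phi_n^z(x)^2\Big].\tag{1.2}$$

On the DHL the theorem reads, with different constants $a$ in the two bounds,
$$p_t(x,y)\asymp\frac1t\left[\frac{e^{-ad(x,y)^2/t}}{\deg_nz}+\Big(1\wedge\frac{d(x,z)}{\sqrt t}\Big)\Big(1\wedge\frac{d(y,z)}{\sqrt t}\Big)e^{-ad_z(x,y)^2/t}\right].$$

For the second result, call a pair (colour, end of an edge) a *state*. A state $s$ specifies a rule graph and one of its terminals. Each edge $f$ at that terminal has a state $s(f)$, given by its colour and the end at which it is attached. Let $h(f)$ be the voltage at the other end of $f$ when the resistances are $\mathsf r$, that terminal has voltage $0$, and the other terminal has voltage $1$. In a canonical system $0<h(f)<1$. Define
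$$\mathbf N_\kappa(s,s')=\sum_{f:\,s(f)=s'}h(f)^{-\kappa},$$
where $f$ runs over the edges at the terminal specified by $s$. The degree matrix is $\mathbf N=\mathbf N_0$.

**Theorem B.** *Assume (H), that the system is canonical, and that $\mathbf N$ is irreducible with $\Lambda>1$. There is a unique $\kappa>0$ for which $\mathbf N_\kappa$ has spectral radius $M$. Put*
$$\omega=\delta-1+\kappa/2 .$$
*If $g:[0,\infty)\to(0,\infty)$ is non-increasing, then for $\mu$-almost every $x$,*
$$\liminf_{t\downarrow0}\frac{t^{\alpha/\beta}p_t(x,x)}{g(|\log t|)}=\begin{cases}\infty&\text{if }\int_0^\infty g^\omega<\infty,\\[2pt] 0&\text{if }\int_0^\infty g^\omega=\infty.\end{cases}$$

So the optimal exponent in (1.1) is $1/\omega$. It is strictly smaller than $1/(\delta-1)$ for every system of [N1] with unbounded degrees. A remark in [N1] states that $1/(\delta-1)$ cannot be improved, but the argument given there concerns volumes of balls and does not transfer to the heat kernel.

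For the flower with $u\ge2$ parallel paths of $v\ge2$ edges, orientations are immaterial, and reversing one path makes $\mathbf N$ positive. Here $M=uv$, $\Lambda=u$ and $h=1/v$. Hence $\kappa=1$ and $\omega=\frac{\log v}{\log u}+\frac12$. For the DHL, $1/\omega=2/3$.

For the third result, let $P_N$ be the transition matrix of simple random walk on $\Xi^N$. Put
$$\pi_N=\frac{\deg_N}{2|E_N|},\qquad q^N_k(x,y)=\frac{P_N^k(x,y)}{\pi_N(y)},\qquad a_N=2|E_N|\rho^N.$$

**Theorem C.** *Assume (H). There are $C,\varepsilon>0$ such that for all $N$, all integers $1\le k\le a_N$, and $t=k/a_N$,*
$$\max_{x,y\in V_N}\Big|\tfrac12\big(q^N_k+q^N_{k+1}\big)(x,y)-p_t(x,y)\Big|\le C\,k^{-\varepsilon}\,t^{-\alpha/\beta}.$$
*Moreover, if $x_N\in V_N$ and $x_N\to x$, then the walk from $x_N$, run at speed $a_N$, converges in law in the Skorokhod topology to $W$ started from $x$.*

**Sources of ideas.** Splitting paths according to whether they visit a junction comes from work on glued spaces [GS, CL, DS]. There finitely many pieces are glued, whereas here the junctions are dense and have unbounded degrees. The new point is that one junction controls each triple $(t,x,y)$.

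Chaining is as in [BP], and the expansion of the Green operator is as in [Ki]. The cancellation of the degree in exit times was observed in [N1]. Section 7 combines equicontinuity, as in [CH], with identification operators, as in [PS].

Below, $c,C>0$ depend only on the system and may change from line to line.

## 2. Geometry

**Lemma 2.1.** *Each of the three maps $F$ of Section 1.1 has a positive eigenvector $\xi$, with eigenvalue $\lambda>0$. For every positive vector $x$, $\lambda^{-k}F^k(x)$ converges exponentially fast to a positive multiple of $\xi$. Moreover $L\ge2$ and $\tau\ge L^2$.*

*Proof.* Each coordinate of $F$ is the minimum of a compact family of linear forms with non-negative coefficients; for resistance, use Thomson's principle. So $F$ is continuous, monotone, homogeneous and superadditive. By (H), the edges of any one colour separate the terminals, so $F(x)_i\ge c\max_jx_j$. Brouwer's theorem on the simplex gives $\xi$.

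Let $a_k\xi\le\lambda^{-k}F^k(x)\le b_k\xi$ with optimal $a_k,b_k$. Monotonicity gives $b_{k+1}\le b_k$. Superadditivity gives $a_{k+1}\ge a_k+c(b_k-a_k)$. This proves the convergence.

Considering a colour with least $\mathsf l_i$ gives $L\ge2$. By Cauchy–Schwarz for the unit current, the squared terminal distance in $\Xi^n$ is at most $|E_n|$ times the terminal resistance. Hence $L^2\le M\rho$. ∎

Let $\Psi$ be the resistance map. Normalise $\mathsf r=\lim\rho^{-k}\Psi^k(\mathbf 1)$, and normalise $\mathsf m$ so that the initial edge has mass $1$. A subscript $e$ on a vector refers to the colour of the edge $e$.

The path metrics on the $V_n$ are consistent. Let $(X,d)$ be the completion of $V_*$. For $e\in E_n$, the *$n$-cell* $X_e$ is the closure of the set of endpoints of descendants of $e$. Summing geometric series shows that $X$ is compact and geodesic, and that any two points of an $n$-cell are joined inside it by a path of length $O(L^{-n})$. We scale $\mathsf l$ so that this length is at most $L^{-n-1}$, and put $c_0=\min\mathsf l_i$.

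The following facts are immediate from the construction.

- The $n$-cells cover $X$ and meet only at common endpoints. Distinct points of $V_n$ are at distance at least $c_0L^{-n}$.
- The successive distinct points of $V_n$ visited by a continuous path form a walk in $\Xi^n$. Conversely, a walk in $\Xi^n$ is realised by a path that meets no other point of $V_n$ and has length at most $L^{-n}$ per step.
- No edge of $E_{n+1}$ joins two points of $V_n$.
- If $\Delta$ is the largest degree in the rule graphs, then
$$\deg_na\le\Delta^{1+n-|a|}.\tag{2.1}$$

Choose edges $e_j\in E_j$ as a Markov chain that moves from $e$ to its child $f$ with probability $\mathsf m_f/(M\mathsf m_e)$. Let $\mu$ be the law of the point $\bigcap_jX_{e_j}$. At each step a given endpoint is lost with probability at least $c$. Hence $\mu(V_*)=0$, and $\mu(X_e)=\mathsf m_eM^{-n}$ for $e\in E_n$.

By Lemma 2.1, applied in the cells of a fixed level, the graph metrics of $\Xi^N$ divided by $L^N$ converge uniformly to a multiple of $d$. Likewise $\pi_N$ and the normalised counting measures converge to $\mu$. So $(X,d,\mu)$ is the scaling limit used in [N1], and the last assertion of Theorem C is the convergence theorem of [N1] under (H) alone.

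**Lemma 2.2.**

(a) *Let $z\in V_n$ and $e\in E_n$. Every path component of $X_e\setminus\{z\}$ has $d_z$-diameter at most $CL^{-n}$.*

(b) *Let $z\in V_*$, $r_0=c_0L^{-|z|-1}$ and $0<d(y,z)<r_0$. For all $r>0$,*
$$\mu\{w:d_z(y,w)<r\wedge r_0\}\le C\,(r+d(y,z))^\alpha .$$

(c) *Take a self-avoiding path of $k$ steps in $\Xi^m$ and omit one oldest vertex. The product of $\deg_m$ over the remaining vertices is at most $\Delta^{2k}$.*

*Proof.* (a) We may assume that $z$ is an endpoint of $e$. Let $U$ be a component, and let $j_0\ge n$ be least with $U\cap V_{j_0}\neq\emptyset$.

Let $j\ge j_0$ and $b\in U\cap V_{j+1}$. A path in $U$ from $b$, stopped on reaching $V_j$, stays in one $j$-cell. Its loop-erased walk in $\Xi^{j+1}$ has boundedly many steps and avoids $z$. Thus $d_z(b,U\cap V_j)\le CL^{-j}$. Every point of $U$ lies in arbitrarily small cells not containing $z$. Summing over $j$, it is within $d_z$-distance $CL^{-j_0}$ of $U\cap V_{j_0}$.

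If $j_0=n$, the set $U\cap V_{j_0}$ is a single point. Otherwise $U$ lies in one $(j_0-1)$-cell, and the same argument bounds the $d_z$-diameter of that set by $CL^{-j_0}$.

(b) Let $j>|z|$ and $d(y,z)<c_0L^{-j}$. Then $y\in X_e$ for some $e=\{z,b\}\in E_j$. Since $z\in V_{j-1}$, we have $|b|=j$, so $\deg_jb\le\Delta$. A path from $y$ that avoids $z$ and is shorter than $c_0L^{-j}$ can meet $V_j$ only at $b$. It therefore stays in the $j$-cells at $b$, which have total mass at most $CM^{-j}$. Now take the largest $j$ with $c_0L^{-j}\ge(r+d(y,z))\wedge r_0$.

(c) Distinct points of $V_{m-j}$ are at graph distance at least $2^j$ in $\Xi^m$. So the path contains at most $1+k2^{-j}$ of them. If it contains any, the omitted vertex is one. Summing over $j\ge1$, the sum of $m-|a|$ over the $k$ remaining vertices is at most $k$. Apply (2.1). ∎

In a canonical system, each non-terminal vertex of a rule graph is joined to either terminal by a path avoiding the other. By downward induction on the level, every path component of $X\setminus\{z\}$ then meets $V_n$ whenever $z\in V_n$. This is the claim $n'=n$ made above.

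## 3. The form and the process

We include the construction because our assumptions are weaker than those of [N1]. Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mu)$.

### 3.1 The form

Let
$$\mathcal E_n(u)=\rho^n\sum_{e\in E_n}\mathsf r_e^{-1}\big(u(e^+)-u(e^-)\big)^2 .$$
Since $\mathsf r$ is an eigenvector, $\mathcal E_n$ is the trace of $\mathcal E_{n+1}$. An *$n$-spline* is obtained from a function on $V_n$ by repeated energy-minimising extension. On each cell of level at least $n$ it lies between its two endpoint values.

From level $n$ on, the increment of an $n$-spline along a child edge is at most $\vartheta<1$ times the increment along the parent. Indeed, every child has a non-terminal endpoint, and if the harmonic extension is extremal there, it takes the same value at all neighbours.

So splines extend continuously to $X$, and they are dense in $C(X)$. Let $\psi_a^n$ be the $n$-spline equal to $\mathbf 1_{\{a\}}$ on $V_n$. Then $\phi^z_n=1-\psi_z^n$.

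For an $n$-spline $u$,
$$\|u\|^2\asymp M^{-n}\sum_{a\in V_n}\deg_n(a)\,u(a)^2.\tag{3.1}$$
For the lower bound, in each $n$-cell take the endpoint $a$ at which $|u|$ is larger. Then $|u|\ge|u(a)|/2$ on a subcell at $a$ a bounded number of levels deeper.

Let $\mathcal F$ be the space of $u:V_*\to\mathbb R$ with $\mathcal E(u):=\sup_n\mathcal E_n(u)<\infty$. Let $\Pi_nu$ be the $n$-spline that agrees with $u$ on $V_n$. For $e\in E_k$ put $u_e=(\Pi_{k+1}u-\Pi_ku)\mathbf 1_{X_e}$. These pieces are $\mathcal E$-orthogonal, and
$$\mathcal E(u-\Pi_nu)=\sum_{k\ge n}\sum_{e\in E_k}\mathcal E(u_e),\qquad\|u_e\|_\infty^2\le C\rho^{-k}\mathcal E(u_e).\tag{3.2}$$
The last bound holds because the rule graphs are finite and connected.

It follows that $\|\Pi_{k+1}u-\Pi_ku\|^2\le C\tau^{-k}\sum_{e\in E_k}\mathcal E(u_e)$. So $\Pi_nu$ has a limit in $L^2$, which we also call $u$. If $Q_nu$ denotes the step function equal to $u(e^-)$ on each $n$-cell $X_e$, then
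$$\|u-\Pi_nu\|^2\le C\tau^{-n}\mathcal E(u-\Pi_nu),\qquad\|u-Q_nu\|^2\le C\tau^{-n}\mathcal E(u).\tag{3.3}$$
Together with (3.1), this gives
$$u(a)^2\le\frac{CM^n}{\deg_na}\big(\|u\|^2+\tau^{-n}\mathcal E(u)\big),\qquad a\in V_n.\tag{3.4}$$

The map $\mathcal F\to L^2$ is injective. Indeed, if the limit is $0$, then (3.1) and (3.3) give
$$\mathcal E(\Pi_nu)\le C\tau^n\|\Pi_nu\|^2\le C\mathcal E(u-\Pi_nu)\to0 .$$
Thus $\mathcal E$ is a closed form, with the splines as a core, and $\mathcal F\subset L^2$ is compact by (3.3). The form is Markovian because $Q_n$ commutes with truncation. So it is a regular Dirichlet form.

By (3.4), vertices have positive capacity, and $u(a)$ is the value at $a$ of the quasi-continuous version of $u$. Strong locality is then clear from $\mathcal E=\lim\mathcal E_n$. Let $A\ge0$ be the associated operator, with eigenvalues $\lambda_i$ and orthonormal eigenfunctions $\chi_i$.

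Let $G_n$ be the Green operator with zero boundary values on $V_n$. For $g=G_nf$ and $e\in E_k$ with $k\ge n$, we have $\mathcal E(g_e)=\langle f,g_e\rangle$. By (3.2), $\|g_e\|_\infty\le C\tau^{-k}\|f\|_\infty$. Hence $G_n$ maps $L^\infty$ into $C(X)$. Using also (3.3),
$$\|G_n\|_{\infty\to\infty}+\|G_n\|_{2\to2}\le C\tau^{-n},\qquad u=\Pi_nu+G_nAu\quad(u\in D(A)).\tag{3.5}$$

**Lemma 3.1.** *The kernel $p_t(x,y)=\sum_ie^{-\lambda_it}\chi_i(x)\chi_i(y)$ is jointly continuous. For $t\le1$, $n=n(t)$, $j\ge n$, $e\in E_j$ and $a\in V_n$,*
$$p_t\le CM^n,\qquad\operatorname{osc}_{X_e}p_t(\cdot,y)\le CM^ne^{-c(j-n)},\tag{3.6}$$
$$\int_0^tp_s(a,a)\,ds\le\frac{Ct\,M^n}{\deg_na}.\tag{3.7}$$

*Proof.* Given $\lambda\ge1$, take the least $m$ with $C\tau^{-m}\lambda\le1/2$, where $C$ is from (3.5). If $\lambda_i\le\lambda$, then $\chi_i=\sum_{l\ge0}(\lambda_iG_m)^l\Pi_m\chi_i$, so $\chi_i$ is continuous.

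Let $S$ be the best constant in $\|f\|_\infty\le S\|f\|$ on the finite-dimensional span of these $\chi_i$. By (3.4) and (3.5), $S\le CM^{m/2}+S/2$. Therefore
$$\sum_{\lambda_i\le\lambda}\chi_i(x)^2\le S^2\le C\lambda^{\alpha/\beta}.$$
This gives the continuity of $p$, and $p_t+t|\partial_tp_t|\le CM^n$.

For $u=p_t(\cdot,y)$ and $k\ge n$, (3.5) now bounds $u-\Pi_ku$ and $\Pi_{k+1}u-\Pi_ku$ by $CM^n\tau^{n-k}$. Hence
$$\operatorname{osc}_{X_e}u\le CM^n\Big(\vartheta^{j-n}+\sum_{k=n}^{j-1}\tau^{n-k}\vartheta^{j-k-1}+\tau^{n-j}\Big),$$
which proves (3.6).

Finally, $\int_0^\infty e^{-s/t}p_s(a,a)\,ds=\sum_i\chi_i(a)^2/(\lambda_i+1/t)$ is the squared norm of $u\mapsto u(a)$ for the form $\mathcal E+t^{-1}\|\cdot\|^2$. So (3.7) follows from (3.4). ∎

Since $p_s(a,a)$ decreases in $s$, (3.7) also gives $p_s(a,a)\le C(t/s)M^n/\deg_na$ for $s\le t$.

### 3.2 The process

The semigroup is Feller. To see this, let $f$ be an $n$-spline and put $g=\lambda(\lambda+A)^{-1}f-f$. Then $\mathcal E(g,u)+\lambda\langle g,u\rangle=0$ whenever $u$ vanishes on $V_n$. Testing with $(\pm g-\max_{V_n}|g|)_+$ gives $\|g\|_\infty\le\max_{V_n}|g|$. As $\lambda\to\infty$, $g\to0$ in $\mathcal F$, so $g\to0$ uniformly by (3.4).

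Let $W$ be the Feller process. Write $T_B=\inf\{s\ge0:W_s\in B\}$ and $\sigma_m=T_{V_m}$. For finite $B\subset V_*$ we use three standard facts [FOT, §§4.3–4.6], valid for almost every starting point.

1. Paths are continuous, by strong locality.
2. The process killed at $T_B$ corresponds to $\mathcal E$ on $\mathcal F_B=\{u:u|_B=0\}$.
3. For $\lambda\ge0$ and $B\neq\emptyset$, $\mathbb E_x[e^{-\lambda T_B}u(W_{T_B})]$ is the function that equals $u$ on $B$ and is $(\mathcal E+\lambda\langle\cdot,\cdot\rangle)$-orthogonal to $\mathcal F_B$.

The proof of Lemma 3.1, with $m$ so large that $B\subset V_m$, gives a continuous symmetric killed kernel $p^B_t\le p_t$.

Since $W_s$ has a density for $s>0$, we may apply the Markov property at time $s$ and let $s\downarrow0$. This extends to every starting point the continuity of paths, and every formula for killed kernels, Green potentials or hitting probabilities whose analytic side is continuous. In particular,
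$$\mathbb P_x(W_{\sigma_m}=a)=\psi_a^m(x),\qquad\mathbb P_x(\sigma_m>s)\le2e^{-cs\tau^m}.\tag{3.8}$$
The second bound follows by iteration from $\mathbb E_x\sigma_m=G_m1(x)\le C\tau^{-m}$.

For a stopping time $S\le t/2$, and $B$ possibly empty, the strong Markov property and continuity in $y$ give
$$p^B_t(x,y)=\mathbb E_x\big[p^B_{t-S}(W_S,y);\,S<T_B\big].\tag{3.9}$$

**Lemma 3.2.** *There is a constant $C_0$ with the following property. Let $a\in V_m$, $B=V_m\setminus\{a\}$ and $\eta=T_B$. Let $b$ be a neighbour of $a$ in $\Xi^m$. Then*

(a) $\mathbb P_a(\eta>c\tau^{-m})\ge c$;

(b) $\mathbb P_a(W_\eta=b,\ \eta\le C_0\tau^{-m})\ge c/\deg_ma$;

(c) $p_s^B(a,a)\ge cM^me^{-Cs\tau^m}/\deg_ma$ *for all $s>0$.*

*Proof.* Write $\psi=\psi_a^m$ and $D=\deg_ma$. Then $\mathcal E(\psi)\asymp D\rho^m$ and $\langle1,\psi\rangle\asymp DM^{-m}$. The Green operator for $B$ is
$$f\mapsto G_mf+\frac{\langle f,\psi\rangle}{\mathcal E(\psi)}\,\psi .$$
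Thus $\mathbb E_a\eta\ge c\tau^{-m}$ and $\sup_x\mathbb E_x\eta\le C\tau^{-m}$. Part (a) follows from $\mathbb E_a\eta\le s+\mathbb P_a(\eta>s)\sup_x\mathbb E_x\eta$.

The probability $P=\mathbb P_a(W_\eta=b)$ is the conductance of $\{a,b\}$ divided by the total conductance at $a$. So $P\asymp1/D$. The function $f(x)=\mathbb P_x(W_\eta=b)$ equals $\psi_b^m+P\psi$, so $\langle f,\psi\rangle\le CM^{-m}$. Therefore
$$\mathbb E_a[\eta;W_\eta=b]=\mathbb E_a\int_0^\eta f(W_s)\,ds=\frac{\langle f,\psi\rangle}{\mathcal E(\psi)}\le C\tau^{-m}P.$$
Markov's inequality gives (b).

Let $F(s)=p_s^B(a,a)$, and let $s_0=c\tau^{-m}$ be as in (a). The killed process stays in the $m$-cells at $a$, which have mass at most $CDM^{-m}$. By (a) and Cauchy–Schwarz, $F(2s_0)\ge cM^m/D$. By (3.7), $F(s_0)\le CM^m/D$. The spectral expansion shows that $F$ is decreasing and log-convex. Hence $F((j+1)s_0)\ge cF(js_0)$ for all $j\ge1$, which gives (c). ∎

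The next lemma says that lingering near $z$ is no more likely, up to a constant, than escaping from $z$.

**Lemma 3.3.** *Let $z\in V_m$, and let $U$ be a path component of $X\setminus\{z\}$ that meets $V_m$. There is $\theta>0$, depending only on the system, such that $\theta\phi_{j+1}\le\phi_j\le\phi_{j+1}$ on $U$ for all $j\ge m$. Moreover,*
$$\mathbb P_x(\sigma_m>s)\le Ce^{-cs\tau^m}\phi_m(x)\qquad\big(x\in U,\ s\ge\tau^{-m-1}/8\big).$$

*Proof.* By (3.8), $\phi_j(x)=\mathbb P_x(W_{\sigma_j}\ne z)$, and this increases with $j$.

Let $b\in U\cap V_{j+1}$. Since $U$ meets $V_j$, a path in one copy of a rule graph joins $b$ to $V_j\setminus\{z\}$ and avoids $z$. So $\phi_j(b)>0$. Only finitely many values can occur, so $\phi_j(b)\ge\theta$. Hence
$$\phi_j(x)=\mathbb E_x\phi_j(W_{\sigma_{j+1}})\ge\theta\phi_{j+1}(x).$$

Since $\sigma_j\downarrow0$, we have $\sigma_m=\sum_{i\ge0}(\sigma_{m+i}-\sigma_{m+i+1})$. The $i$th term vanishes unless $W_{\sigma_{m+i+1}}\ne z$, and this event has probability at most $\theta^{-i-1}\phi_m(x)$. If $\sigma_m>s$, then for some $i$ the $i$th term exceeds $2^{-i-1}s$. By the strong Markov property and (3.8),
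$$\mathbb P_x(\sigma_m>s)\le2\phi_m(x)\sum_{i\ge0}\theta^{-i-1}\exp\big(-cs\tau^m(\tau/2)^i\big).$$
The claim follows because $\tau\ge4$. ∎

## 4. The upper bound in Theorem A

Fix $t\le1$, $n=n(t)$ and any $z\in V_n$. Put $D=\deg_nz$. We bound $p^z_t$ and $p_t-p^z_t$ separately.

### Step 1: displacement

Let $m\ge n$. By Lemma 3.2(a), the duration $\eta$ of each step of the walk that $W$ induces on $V_m$ satisfies $\mathbb E[e^{-\tau^m\eta}\mid\text{past}]\le e^{-c}$. So the probability of making $k$ steps by time $t$ is at most $e^{t\tau^m-ck}$.

Moving a distance $r$ requires at least $crL^m-2$ steps. By Lemma 2.2(a), so does moving a $d_z$-distance $r$ before $T_z$. Either event therefore occurs by time $t$ with probability at most
$$C\exp(t\tau^m-c_1rL^m).\tag{4.1}$$

Take the largest $m\ge n$ with $t\tau^m\le c_1rL^m/2$. Then $rL^m\asymp\Phi(r)$. If there is no such $m$, then $\Phi(r)\le C$. In both cases,
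$$\mathbb P_x\Big(\sup_{s\le t}d(x,W_s)\ge r\Big)+\mathbb P_x\Big(\sup_{s\le t,\,s<T_z}d_z(x,W_s)\ge r\Big)\le Ce^{-c\Phi(r)}.\tag{4.2}$$

Apply Chapman–Kolmogorov at time $s/2$. The midpoint is at least half the total distance from $x$ or from $y$. So (3.6), (4.2) and symmetry give, for $s\in[t/8,t]$,
$$p_s(x,y)\le CM^ne^{-c\Phi(d(x,y))},\qquad p_s^z(x,y)\le CM^ne^{-c\Phi(d_z(x,y))}.\tag{4.3}$$

### Step 2: paths that avoid $z$

The kernel $p_t^z(x,y)$ vanishes unless $x,y$ lie in one path component $U$ of $X\setminus\{z\}$. Suppose they do, and let $S=\sigma_n\wedge(t/4)$. We claim that
$$\mathbb P_x(S<T_z)\le C\phi_{n'}(x)e^{-ct\tau^{n'}}.\tag{4.4}$$

If $n'=n$, the left side is at most $\phi_n(x)+\mathbb P_x(\sigma_n>t/4)$. Lemma 3.3 gives (4.4), since $t\tau^n\le1$.

If $n'>n$, then $T_z=\sigma_n=\sigma_{n'-1}$ under $\mathbb P_x$. The left side is then at most
$$\mathbb P_x(\sigma_{n'}>t/8)+\phi_{n'}(x)\sup_w\mathbb P_w(\sigma_{n'-1}>t/8),$$
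and Lemma 3.3 and (3.8) give (4.4).

On $\{S<T_z\}$ we have $d_z(x,W_S)\le CL^{-n}$ by Lemma 2.2(a). Apply (3.9) with $S$ at $x$, and then, by symmetry, at $y$. At least time $t/2$ remains, so (4.3) and (4.4) yield
$$p_t^z(x,y)\le CM^n\phi_{n'}(x)\phi_{n'}(y)\,e^{-c\Phi(d_z(x,y))-ct\tau^{n'}}.\tag{4.5}$$

### Step 3: the kernel from $z$

We show that
$$p_s(y,z)\le CM^nD^{-1}e^{-c\Phi(d(y,z))},\qquad s\in[t/2,t],\ y\in X.\tag{4.6}$$

We first prove a time-averaged version. The function $w\mapsto\int_0^\infty e^{-\lambda s}p_s(w,z)\,ds$ represents evaluation at $z$ for the form $\mathcal E+\lambda\langle\cdot,\cdot\rangle$. By fact 3 of Section 3.2, for almost every $w$ it equals
$$\mathbb E_w[e^{-\lambda T_z}]\int_0^\infty e^{-\lambda s}p_s(z,z)\,ds.$$
Use this for all rational $\lambda>0$. By uniqueness of Laplace transforms, $p_s(w,z)\,ds$ is the convolution of $p_s(z,z)\,ds$ with the law of $T_z$. Hence (3.7) and (4.2) give, for almost every $w$,
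$$\frac1t\int_0^tp_s(w,z)\,ds\le CM^nD^{-1}e^{-c\Phi(d(w,z))}.\tag{4.7}$$

Let $r_0=c_0L^{-|z|-1}$. By (2.1), $D\le C(1+r_0L^n)^C$. So if $d(y,z)\ge r_0$, then (4.6) follows from (4.3) with a smaller $c$. If $y=z$, it follows from (3.7).

Now let $0<d(y,z)<r_0$. For $u\in[t/8,t/4]$, (3.9) with $S=T_z\wedge u$ gives
$$p_s(y,z)=\mathbb E_y[p_{s-T_z}(z,z);T_z\le u]+\int p_u^z(y,w)\,p_{s-u}(w,z)\,d\mu(w).$$
The first term satisfies (4.6) by (3.7) and (4.2).

The part of the integral where $d_z(y,w)\ge r_0$ is at most $CM^ne^{-c\Phi(r_0)}$, by (3.6) and (4.2). This satisfies (4.6), again by the polynomial bound on $D$.

Average the remaining part over $u\in[t/8,t/4]$. By (4.3) and (4.7), the average is at most
$$\frac{CM^n}D\int_{d_z(y,w)<r_0}M^ne^{-c\Phi(d_z(y,w))-c\Phi(d(w,z))}\,d\mu(w).$$
Since $d_z(y,w)+d(w,z)\ge d(y,z)$, half of the exponent yields a factor $e^{-c\Phi(d(y,z))}$. Sum the other half over $d_z$-shells of width $L^{-n}$, using Lemma 2.2(b). This bounds the remaining integral by $C(1+L^nd(y,z))^\alpha$, which the exponential factor absorbs. So (4.6) holds.

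### Step 4: paths that visit $z$

By Chapman–Kolmogorov and $p^z\le p$,
$$(p_t-p_t^z)(x,y)\le\int(p_{t/2}-p^z_{t/2})(x,w)\,p_{t/2}(w,y)\,d\mu(w)+(x\leftrightarrow y).$$
The integral equals $\mathbb E_x[p_{t-T_z}(z,y);T_z\le t/2]$. By (4.2), (4.6) and the triangle inequality,
$$(p_t-p_t^z)(x,y)\le CM^nD^{-1}e^{-c\Phi(d(x,y))}.$$
Adding (4.5) proves the upper bound. ∎

## 5. The lower bound in Theorem A

Let $r=d(x,y)+t^{1/\beta}$, and let $\mathcal B$ be the closed ball of radius $r$ about $x$. Cells of level at least $n$ have diameter at most $L^{-n-1}<t^{1/\beta}$. So $\mathcal B$ contains every such cell that contains $x$ or $y$. In particular, an oldest vertex $z$ of $\mathcal B$ lies in $V_n$. Put $D=\deg_nz$.

We use three tools.

*Meeting at a vertex.* Applying (3.9) twice, and using that $p_s^B(b,b)$ decreases in $s$, we get
$$p^B_t(x,y)\ge\mathbb P_x(T_b\le t/4,\,T_b<T_B)\;\mathbb P_y(T_b\le t/4,\,T_b<T_B)\;p^B_t(b,b).\tag{5.1}$$

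*Following a path.* Let $a_0,\dots,a_k$ be a path in $\Xi^m$. By Lemma 3.2(b), the induced walk from $a_0$ follows it within time $C_0k\tau^{-m}$ with probability at least
$$c^k\Big/\prod_{i<k}\deg_ma_i.\tag{5.2}$$

*Choosing a level.* Let $\Theta$ be a large constant. Given $R>0$ and $m_0\ge n$, let $m(R,m_0)$ be the least $m\ge m_0$ with $t\tau^m\ge\Theta(1+RL^m)$. Then
$$\Theta(1+RL^m)\le t\tau^m\le C_\Theta\big(1+\Phi(R)+t\tau^{m_0}\big).\tag{5.3}$$
Indeed, suppose $m>m_0$ and put $\xi=t^{1/\beta}L^m$. Minimality gives $\xi^\beta\le C_\Theta(1+Rt^{-1/\beta}\xi)$, and hence $t\tau^m=\xi^\beta\le C_\Theta(1+\Phi(R))$.

### The first term

Take $m=m(r,n)$. Start from $x$ or $y$. For $\Theta$ large, (3.8) gives $\sigma_m\le t/8$ with probability at least $1/2$. Also $a=W_{\sigma_m}$ lies in $\mathcal B$.

Geodesics from $a$ to $x$ and from $x$ to $z$ stay in $\mathcal B$. Erasing loops from the induced walk gives a self-avoiding path in $\Xi^m$ from $a$ to $z$. It lies in $\mathcal B$ and has $k\le2rL^m/c_0$ steps.

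Since $z$ is an oldest vertex of this path, Lemma 2.2(c) shows that (5.2) is at least $e^{-Ck}$. For $\Theta$ large, $C_0k\tau^{-m}\le t/8$. By (5.3), both $\mathbb P_x(T_z\le t/4)$ and $\mathbb P_y(T_z\le t/4)$ are therefore at least $ce^{-C\Phi(r)}$.

Lemma 3.2(c) at level $n$ gives $p_t(z,z)\ge cM^n/D$. Since $\Phi(r)\le C(1+\Phi(d(x,y)))$, (5.1) yields
$$p_t(x,y)\ge cM^nD^{-1}e^{-C\Phi(d(x,y))}.\tag{5.4}$$

### The second term

Suppose $x,y$ lie in the same path component of $X\setminus\{z\}$. Put $R=d_z(x,y)+t^{1/\beta}\ge r$, and take $m=m(R,n')$.

Under $\mathbb P_x$ the variable $W_{\sigma_m}$ takes at most two values. So some $a\in V_m\setminus\{z\}$ has probability at least $\phi_m(x)/2>0$. By Lemma 3.3, for $\Theta$ large,
$$\mathbb P_x(W_{\sigma_m}=a,\ \sigma_m\le t/8)\ge\phi_m(x)/4\ge\phi_{n'}(x)/4.\tag{5.5}$$
Choose $b$ for $y$ in the same way.

By Lemma 2.2(a), $d_z(a,b)\le CR$. Hence there is a self-avoiding path $a=a_0,\dots,a_k=b$ in $\Xi^m$ that avoids $z$, has $k\le C_1RL^m$ steps, and stays within distance $C_1R$ of $z$. Here $C_1$ does not depend on $\Theta$, so we may again assume $C_0k\tau^{-m}\le t/8$.

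*Case 1: $C_1R\ge c_0L^{-|z|}$.* By (2.1), $D\le C(1+RL^n)^C\le Ce^{\Phi(R)}$. Then (5.4) gives $p_t(x,y)\ge cM^ne^{-C\Phi(R)}$. This is at least the required second term.

*Case 2: $C_1R<c_0L^{-|z|}$.* Then no $a_i$ lies in $V_{|z|}$. So $z$ and $a_i$ are distinct points of $V_{|a_i|}$, which forces $c_0L^{-|a_i|}\le C_1R$. By (2.1) and (5.3),
$$\deg_ma_i\le C(1+RL^m)^C\le C(t\tau^m)^C .$$
Use this bound for an oldest $a_i$, and Lemma 2.2(c) for the others. This gives $\prod_{i\le k}\deg_ma_i\le e^{Ct\tau^m}$.

Now apply (5.1) with $B=\{z\}$. Bound the two probabilities by (5.5) and (5.2). Bound $p_t^z(b,b)\ge p_t^{V_m\setminus\{b\}}(b,b)$ by Lemma 3.2(c). The result is
$$p_t(x,y)\ge p^z_t(x,y)\ge cM^m\phi_{n'}(x)\phi_{n'}(y)\,e^{-Ct\tau^m}.$$
By (5.3) and $m\ge n$, this is at least the required second term.

Averaging the bounds for the two terms completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

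Since $\mathbf N$ is irreducible, every row sum of $\mathbf N^j$ is comparable to $\Lambda^j$. So $\deg_nz\asymp\Lambda^{n-|z|}$. The $n$-cells at a point of $V_0$ have total mass comparable to $(\Lambda/M)^n$, and this tends to $0$. Hence $\Lambda<M$.

Since $0<h<1$, the spectral radius of $\mathbf N_\kappa$ increases continuously and strictly to infinity. This gives the unique $\kappa>0$. Let $\nu$ be a positive vector with $\mathbf N_\kappa\nu=M\nu$.

Sample $x$ from $\mu$ through the chain $(e_j)$ of Section 2, and let $(\mathcal G_j)$ be its filtration. We write $z\in e$ when $z$ is an endpoint of $e$. We need two estimates.

**Keeping an endpoint.** If $z\in e_j$, then counting the descendants of $e_j$ at $z$ gives
$$\mu(z\in e_{j+l}\mid\mathcal G_j)\asymp(\Lambda/M)^l=\Lambda^{-l(\delta-1)}.\tag{6.1}$$

**Small escape probability.** Let $z\in e_n$, and let $J$ be the last $j$ with $z\in e_j$. For $n\le j\le J$, the value of $\phi_n^z$ at the other endpoint of $e_j$ is
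$$H_j=\prod_{i=n+1}^jh(e_i).$$
On $X_{e_J}$ we have $\phi_n=H_J\phi_J$, and $\phi_{J+1}(x)=1$. By Lemma 3.3,
$$\theta H_J\le\phi_n^z(x)\le H_J.\tag{6.2}$$

Let $s_j$ be the state of $e_j$ at $z$. The transition probabilities of the chain and the identity $\mathbf N_\kappa\nu=M\nu$ show that
$$\mathbf 1_{\{z\in e_j\}}\,H_j^{-\kappa}\,\nu(s_j)/\mathsf m_{e_j},\qquad j\ge n,$$
is a martingale. For $\epsilon\in(0,1]$, stop it when first $z\notin e_j$ or $H_j\le\epsilon$. This time is bounded, because $\max h<1$. In the second case $H_j\asymp\epsilon$ at the stopping time. Optional stopping gives
$$\mu(H_J\le\epsilon\mid\mathcal G_n)\asymp\epsilon^\kappa.\tag{6.3}$$

By (1.2) and the monotonicity of $g$, it now suffices to prove the following. For a positive non-increasing sequence $(g_n)$, $\liminf Y_n/g_n$ is almost surely $\infty$ if $\sum g_n^\omega<\infty$, and almost surely $0$ otherwise.

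**Convergent case.** Suppose $Y_n\le\epsilon<1$. Then some $z\in e_n$ has $\deg_nz\ge1/\epsilon$ and $\phi_n^z(x)\le\sqrt\epsilon$. The degree bound forces $z\in e_{n-l}$, where $l=\max(0,\lfloor\log_\Lambda(1/\epsilon)-C\rfloor)$. By (6.1)–(6.3),
$$\mu(Y_n\le\epsilon)\le C\epsilon^{\delta-1}\epsilon^{\kappa/2}=C\epsilon^\omega .$$
Apply the Borel–Cantelli lemma with $\epsilon=jg_n$, for each integer $j\ge1$.

**Divergent case.** Multiplying $(g_n)$ by a small constant preserves divergence. So it is enough to show that almost surely $Y_n\le Cg_n$ infinitely often, with $C$ independent of $(g_n)$.

Put $\epsilon_k=1\wedge g_{2k}$ and $l_k=1+\lceil\log_\Lambda(1/\epsilon_k)\rceil$. Consider only those $k$ with $l_k\le k$. The other $k$ have $\epsilon_k\le C\Lambda^{-k}$, so $\sum\epsilon_k^\omega$ still diverges.

Choose, by a fixed rule, an endpoint $z_k$ of $e_k$ born at level $k$. Let $B_k$ be the event that $z_k\in e_n$ for $n=k+l_k$, and that $H_J\le\sqrt{\epsilon_k}$ for this $n$ and $z=z_k$. On $B_k$ we have $Y_n\le C\epsilon_k\le Cg_n$. By (6.1) and (6.3),
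$$\mu(B_k\mid\mathcal G_k)\asymp\epsilon_k^\omega .$$

Let $k<k'$. On $B_{k'}$ the edge $e_{k'+1}$ contains $z_{k'}$. It cannot also contain $z_k$, because no edge of $E_{k'+1}$ joins two points of $V_{k'}$. So on $B_k\cap B_{k'}$, the product defining $B_k$ has reached its threshold by step $k'$. That is a $\mathcal G_{k'}$-measurable subevent of $B_k$. Hence
$$\mu(B_k\cap B_{k'}\mid\mathcal G_j)\le C\epsilon_k^\omega\epsilon_{k'}^\omega,\qquad j\le k<k' .$$

The second moment inequality, as in [KS], now gives $\mu(\limsup B_k\mid\mathcal G_j)\ge c$ for every $j$. By Lévy's zero–one law, $\mu(\limsup B_k)=1$. ∎

## 7. Proof of Theorem C

Consider first the continuous-time walk with generator $-a_N(I-P_N)$. Its form on $L^2(\pi_N)$ is
$$\mathcal E^N(f)=\rho^N\sum_{e\in E_N}(f(e^+)-f(e^-))^2 .$$
Let $p_t^N$ be its heat kernel. Regard $\pi_N$ as the uniform measure on half-edges, so that it splits over cells. By Lemma 2.1, for $m\le N$ and $e\in E_m$:

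- the trace of $\mathcal E^N$ on $V_m$ gives $e$ the conductance $\rho^N/\Psi^{N-m}(\mathbf 1)_e=\rho^m\mathsf r_e^{-1}(1+O(e^{-c(N-m)}))$;
- the cell of $e$ has $\pi_N$-mass $\mu(X_e)(1+O(e^{-c(N-m)}))$.

Both correction factors are also bounded below, and the vectors $\rho^{-j}\Psi^j(\mathbf 1)$ lie in a compact subset of $(0,\infty)^K$. So the contraction factor $\vartheta<1$ can be chosen uniformly in $N$.

The proofs of (3.1)–(3.6) and Lemma 3.2(a) therefore apply to $\mathcal E^N$ at levels up to $N$, with constants independent of $N$. Where those proofs call for a level beyond $N$, use $\min\pi_N\ge cM^{-N}$ instead.

Let $n=n(t)$ and $l=N-n$, so that $k\asymp\tau^l$. For bounded $k$, the estimate follows from $q^N_k\le2|E_N|$ and (3.6). So assume that $l$ is large.

### Step 1: comparing the forms

Put $m=n+\lfloor l/2\rfloor$ and $\|u\|_t^2=\|u\|^2+t\mathcal E(u)$, and define $\|f\|_t$ on the graph in the same way. For $u\in\mathcal F$, let $Iu$ be the $\mathcal E^N$-harmonic extension of $u|_{V_m}$. For $f$ on $V_N$, let $I'f$ be the $m$-spline that agrees with $f$ on $V_m$. We claim that
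$$t\,|\mathcal E^N(Iu,f)-\mathcal E(u,I'f)|+|\langle Iu,f\rangle_{\pi_N}-\langle u,I'f\rangle|\le Ce^{-cl}\|u\|_t\|f\|_t.\tag{7.1}$$

The two energies are the two traces on $V_m$, evaluated at the same pair $(u|_{V_m},f|_{V_m})$. So the first term is controlled by the estimate on conductances.

In the inner products, replace each function by its step function $Q_m$. By (3.3), this costs at most $C\tau^{(n-m)/2}\|u\|_t\|f\|_t$. What remains are two sums of $u(e^-)f(e^-)$ over $E_m$, weighted by the two families of cell masses. The estimate on masses finishes the proof of (7.1).

### Step 2: comparing the resolvents

Let $\Gamma$ consist of the arc $\{|\zeta|=1,\ |\arg\zeta|\le3\pi/4\}$ and the rays $\{|\zeta|\ge1,\ \arg\zeta=\pm3\pi/4\}$, oriented upwards. For $\zeta\in\Gamma$, consider the complex bilinear form
$$\mathcal A_\zeta=t\mathcal E+\zeta\langle\cdot,\cdot\rangle$$
and its discrete analogue $\mathcal A_\zeta^N$. Both satisfy $|\mathcal A_\zeta(u,\bar u)|\ge c\|u\|_t^2$.

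Let $n\le j\le m$ and $a,b\in V_j$. The function
$$u=\sum_i\frac{\chi_i(a)\chi_i}{\zeta+t\lambda_i}$$
satisfies $\mathcal A_\zeta(u,v)=v(a)$ for all $v\in\mathcal F$. By (3.4), $|v(a)|\le CM^{j/2}\|v\|_t$. Taking $v=\bar u$ gives $\|u\|_t\le CM^{j/2}$.

Let $f$ be the corresponding discrete function with pole $b$; it obeys the same bound. By (7.1),
$$|u(b)-f(a)|=|\mathcal A^N_\zeta(Iu,f)-\mathcal A_\zeta(u,I'f)|\le C|\zeta|\,e^{-cl}M^j .$$

For $s\ge0$ we have $\frac1{2\pi i}\int_\Gamma e^\zeta(\zeta+s)^{-1}d\zeta=e^{-s}$. We may integrate the series term by term, since $\sum_i\chi_i(a)^2/(1+t\lambda_i)<\infty$ by (3.4). This gives
$$|p_t(a,b)-p^N_t(a,b)|\le Ce^{-cl}M^j .$$

For $x,y\in V_N$, move to endpoints of their $j$-cells, using (3.6) for both kernels. Choose $j=n+\lfloor\epsilon_1l\rfloor$, with $\epsilon_1>0$ a small constant. Then
$$|p_t(x,y)-p_t^N(x,y)|\le CM^n\big(M^{j-n}e^{-cl}+e^{-c(j-n)}\big)\le CM^nk^{-\varepsilon}.\tag{7.2}$$

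### Step 3: discrete time

The kernel $\frac12(q_k^N+q^N_{k+1})-p_t^N$ is that of $F(I-P_N)$, where
$$F(\xi)=(1-\xi)^k(1-\xi/2)-e^{-k\xi},\qquad0\le\xi\le2 .$$
Put $k_0=2\lfloor k/4\rfloor$. Then
$$|F(\xi)|\le Ck^{-1}\big(e^{-k\xi/2}+(1-\xi)^{k_0}\big).$$
On $[0,1]$ this follows from $|F(\xi)|\le C(k\xi^2+\xi)e^{-k\xi}$. On $[1,2]$ it follows from $s^{k/2}(1-s)\le C/k$, with $s=\xi-1$.

By the spectral expansion and Cauchy–Schwarz, the kernel is therefore bounded in absolute value by
$$Ck^{-1}\max_x\big(p^N_{t/2}(x,x)+q^N_{k_0}(x,x)\big).$$

The sequence $q^N_{2i}(x,x)$ is non-increasing in $i$. A Poisson variable of mean $k/4$ is even and at most $k_0$ with probability at least $c$. So $q^N_{k_0}(x,x)\le Cp^N_{t/4}(x,x)\le CM^n$.

The error in this step is thus at most $CM^n/k$. With (7.2), this proves the local limit theorem.

### Step 4: paths

By (7.2), $p_t^N\to p_t$ uniformly for each $t\le1$. Since also $\pi_N\to\mu$, the finite-dimensional distributions of the continuous-time walks converge.

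The bound (4.1) for the metric $d$ used only Lemma 3.2(a). It therefore holds for these walks, for all $t>0$ and all $m\le N$. Choose $m$ large and then $t$ small. This shows that the probability of moving a fixed distance in a short time is small, uniformly in the starting point and in large $N$.

The strong Markov property and Aldous's criterion [Al] give tightness. The law of large numbers for the Poisson clock transfers the convergence to the discrete-time walks. ∎

## References

[Al] D. Aldous, Stopping times and tightness, *Ann. Probab.* 6 (1978).

[A1] P. Alonso Ruiz, Explicit formulas for heat kernels on diamond fractals, arXiv:1712.00385.

[A2] P. Alonso Ruiz, Heat kernel analysis on diamond fractals, arXiv:1906.06215.

[BP] M. T. Barlow and E. A. Perkins, Brownian motion on the Sierpiński gasket, *Probab. Theory Related Fields* 79 (1988).

[CL] Z.-Q. Chen and S. Lou, Brownian motion on some spaces with varying dimension, *Ann. Probab.* 47 (2019).

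[CH] D. A. Croydon and B. M. Hambly, Local limit theorems for sequences of simple random walks on graphs, *Potential Anal.* 29 (2008).

[DS] E. Dautenhahn and L. Saloff-Coste, Heat kernel estimates on book-like graphs, arXiv:2603.04617.

[FOT] M. Fukushima, Y. Oshima and M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed., de Gruyter, 2011.

[GS] A. Grigor'yan and L. Saloff-Coste, Heat kernel on manifolds with ends, *Ann. Inst. Fourier* 59 (2009).

[GT] A. Grigor'yan and A. Telcs, Two-sided estimates of heat kernels on metric measure spaces, *Ann. Probab.* 40 (2012).

[HK] B. M. Hambly and T. Kumagai, Diffusion on the scaling limit of the critical percolation cluster in the diamond hierarchical lattice, *Comm. Math. Phys.* 295 (2010), 29–69.

[Ki] J. Kigami, *Analysis on Fractals*, Cambridge University Press, 2001.

[KS] S. Kochen and C. Stone, A note on the Borel–Cantelli lemma, *Illinois J. Math.* 8 (1964).

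[Mu] M. Murugan, Diffusions and random walks with prescribed sub-Gaussian heat kernel estimates, arXiv:2410.15611.

[N1] Z. Neroli, Iterated Graph Systems (I): random walks and diffusion limits, arXiv:2603.13798.

[N3] Z. Neroli, Iterated Graph Systems (III): Alexander–Orbach conjecture on hierarchical lattices, arXiv:2610.16875.

[PS] O. Post and J. Simmer, Approximation of fractals by discrete graphs: norm resolvent and spectral convergence, *Integral Equations Operator Theory* 90 (2018).
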